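# Superposition principle for arbitrarily many particle-like wavepackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study semilinear dispersive systems whose initial data are sums of particle-like wavepackets. Babin and Figotin proved an approximate superposition principle for a fixed number of non-resonant wavepackets with different group velocities. For systems with smooth dispersion relations we prove it for any number of wavepackets, finite or infinite, allowing all resonances and equal velocities. If the wavepackets belong to finitely many types, the error is at most $C/\Delta$, where $\Delta$ is the least phase-space distance between two of them. Neither $C$ nor the time interval depends on their number, and the bound is sharp. For unrestricted wavevectors this bound is false, because waves created in different collisions can focus. In that case, for wavepackets with bounded overlap, we bound the error by the sum of the inverse distances over all pairs, which is sharp up to a logarithm.

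## 1. Introduction

We consider waves in a homogeneous nonlinear medium described by

$$\partial_\tau U=-\frac{i}{\varrho}L(-i\nabla)U+F(U),\qquad U|_{\tau=0}=h,\qquad r\in\mathbb R^d. \tag{1.1}$$

Here (i) $U$ takes values in $\mathbb C^J$; (ii) the symbol $L(k)$ is a Hermitian matrix with eigenvalues $\omega_b(k)$; (iii) $F$ is a translation invariant polynomial nonlinearity; (iv) $\varrho\in(0,1]$ is the ratio of the linear time scale to the nonlinear one.

The data are sums $h=\sum_l h_l$ of particle-like wavepackets, which we call *particles*. A typical particle is a plane wave $e^{ik_l\cdot r}$ in a band $b$, modulated by an envelope $\Phi(\beta(r-r_l))$ with $\beta\in(0,1]$. It has amplitude of order one and width $1/\beta$, and its trajectory is

$$r_l(\tau)=r_l+\frac{\tau}{\varrho}v_l,\qquad v_l=\nabla\omega_b(k_l).$$

Let $U_l$ be the solution with data $h_l$. The *superposition principle* asserts that the remainder

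$$D=U-\sum\nolimits_l U_l$$

is small, although each $U_l$ evolves nonlinearly.

Babin and Figotin developed this principle in [1, 2, 3]. Write $\|U\|_{\hat L^1}=\|\hat U\|_{L^1}$, and suppose that

$$\beta^2\le C_0\varrho . \tag{1.2}$$

Their main result on particles [3, Theorem 2.14] bounds $\|D\|_{\hat L^1}$ by $C\varrho\beta^{-1-\epsilon}|\ln\beta|$, uniformly in the positions. It has three hypotheses:

- The number $N$ of particles is fixed, and the time interval shrinks as $N$ grows.
- The wavevectors satisfy a non-resonance condition, called universal resonance invariance.
- The group velocities are pairwise different.

We remove all three. What controls the remainder is the *phase-space distance*

$$\Delta_{lj}=1+\beta|r_l-r_j|+\frac{\beta}{\varrho}|v_l-v_j| . \tag{1.3}$$

If the particles belong to finitely many types, we prove that

$$\|D\|_{L^\infty}\le \frac{C}{\inf_{l\ne j}\Delta_{lj}}, \tag{1.4}$$

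however many particles there are. This covers an infinite gas of positive density in which every particle undergoes a number of collisions of order $\beta/\varrho$. The estimate holds on any fixed time interval on which the single-particle solutions stay bounded.

Interactions of finitely many wavepackets have also been studied by modulation equations [7, 10], and Carles and Fermanian-Kammerer [6] proved nonlinear superposition for two coherent states with different phase-space centers. The closest work we know on infinitely many particles is the construction of soliton trains for nonlinear Schrödinger equations by Le Coz, Li and Tsai [9]. Their trains are global in time, but the amplitudes must tend to zero and all relative speeds must be large. Our time interval is finite, while the particles may all have the same amplitude and the same velocity.

A physical argument suggests (1.4). Measure lengths in units of $1/\beta$. A particle crossing a row of particles with spacing $\ell$ spends a fraction $1/\ell$ of its time in collisions. A resonance can also make a particle radiate. Radiation that reaches distance $\ell$ has been spread over that length, so its amplitude is again at most of order $1/\ell$.

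The proof has three ingredients.

- We decompose solutions into wavevector cubes of side $\beta$. The resulting norms are those of modulation spaces, and our basic estimates are pointwise forms of those in [4, 5, 11].
- We bound each $U_l$ by a sum over broken lines, as in the collision expansion of linear transport theory. Series expansions of solutions were used for superposition in [1]. Our expansion discards all oscillation, so resonances play no role.
- We estimate the interaction of two broken lines, a quantity reminiscent of Glimm's interaction potential [8]. Translating all break times gives the velocity term in (1.3), and dilating them gives the position term.

Section 2 states the results and Section 3 the conditions on the equation. Section 4 treats the integrated equation, and Section 5 a single particle. Section 6 proves the superposition principle and Section 7 its sharpness. Section 8 treats strong dispersion and the more general equations of [3].

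## 2. Statement of results

We assume Conditions 3.1 and 3.2 below, and we assume (1.2) except in Section 8.1. In particular $L=\sum_b\omega_b\Pi_b$ with smooth eigenvalues $\omega_b$ and projections $\Pi_b$. Put

$$\langle x\rangle=(1+|x|^2)^{1/2},\qquad w(x)=\langle x\rangle^{-d-1}.$$

### 2.1. Particles and their types

**Definition 2.1 (particle).** A *type* consists of a wavevector $k_*$, a nonempty set of signs $Z\subset\{+,-\}$, and bands $b_\zeta$, $\zeta\in Z$, such that the velocity $v=\nabla\omega_{b_\zeta}(\zeta k_*)$ is the same for all $\zeta\in Z$. A *particle* of this type with position $r_*$ is a function

$$h(r)=\sum_{\zeta\in Z}\Pi_{b_\zeta}(-i\nabla)\Big[e^{i\zeta k_*\cdot(r-r_*)}\Phi_\zeta\big(\beta(r-r_*)\big)\Big], \tag{2.1}$$

where $\Phi_\zeta:\mathbb R^d\to\mathbb C^J$ satisfies $|\partial^\gamma\Phi_\zeta|\le Rw$ for $|\gamma|\le d+2$.

The case $Z=\{+,-\}$ gives the doublet wavepackets of [3], which can be real valued. The envelopes may depend on $\beta$ and $\varrho$, and may differ between particles of the same type.

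**Condition 2.2 (single-particle solutions).** Every $U_l$ exists on $[0,T]$ and satisfies $\|U_l(\tau)\|_{\hat L^1}\le R_1$ there.

By the contraction principle in $\hat L^1$, this always holds for some $T>0$ and $R_1$ that depend only on $R$ and the equation. We assume it throughout.

Constants may depend on $R,R_1,T,C_0$ and on the dimensions and constants in Conditions 3.1 and 3.2. Unless stated otherwise, they do not depend on $\beta$, $\varrho$, the wavevectors, the positions or the number of particles.

### 2.2. Formulation of new results

**Theorem 2.3 (superposition of arbitrarily many particles).** For every $M$ there are constants $\Delta_0$ and $C$ with the following property. Let $\{h_l\}$ be a finite or countable family of particles of at most $M$ types, and suppose that

$$\Delta:=\inf_{l\ne j}\Delta_{lj}\ge\Delta_0 .$$

Then $\sum h_l$ and $\sum U_l$ converge absolutely at every point, the solution $U$ with data $\sum h_l$ exists on $[0,T]$, and

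$$\sup_{0\le\tau\le T}\|D(\tau)\|_{L^\infty}\le \frac{C}{\Delta}.$$

The solution is unique in the space $C([0,T],X^\infty)$ defined in Section 3.3, and the estimate holds in the stronger norm of $X^\infty$.

For example, fix finitely many types, and let particles with equal velocities start at least $\ell/\beta$ apart. Then the error is $O(1/\ell+\varrho/\beta)$ for large $\ell$ and small $\varrho/\beta$, wherever the particles with different velocities are placed.

The next theorem places no restriction on the number of types.

**Theorem 2.4 (superposition for arbitrary wavevectors).** For every $K$ there are constants $\delta>0$ and $C$ with the following property. Let $\{h_l\}$ be a finite family of particles such that

$$\sup_{0\le\tau\le T}\ \sup_r\ \sum_l\big\langle\beta(r-r_l(\tau))\big\rangle^{-1}\le K,\qquad Q:=\sum_{l\ne j}\frac1{\Delta_{lj}}\le\delta. \tag{2.2}$$

Then $U$ exists on $[0,T]$ and $\sup_{0\le\tau\le T}\|D(\tau)\|_{\hat L^1}\le CQ$.

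For $N$ particles the first condition in (2.2) always holds with $K=N$. If $N$ is fixed and the velocities are fixed and different, then $Q=O(\varrho/\beta)$, the order predicted heuristically in [1, 3].

It is remarked in [3] that resonances may produce needle-like or pancake-like waves. The following bound limits their size.

**Theorem 2.5 (particle preservation).** For every particle and $0\le\tau\le T$,

$$|U_l(\tau,r)|\le C\big\langle\beta(r-r_l(\tau))\big\rangle^{-1}.$$

**Theorem 2.6 (sharpness).** Let $T=1$. There are fixed equations satisfying Conditions 3.1 and 3.2, and constants $c,C>0$, for which the following hold.

(i) In every dimension, whenever $3\le\Delta\le\beta/(8\varrho)$, there is a family of identical particles at rest with this value of $\Delta$ and with $\|D(1)\|_{L^\infty}\ge c/\Delta$.

(ii) Let $d=2$ and $\varrho=\beta^2$, with $\beta$ small. For every integer $2\le n\le\beta^{-1/2}$ there are $2n$ particles satisfying the first condition in (2.2) with $K\le C$, for which

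$$\max_l\sum_{j\ne l}\frac1{\Delta_{lj}}\le C\beta n\ln n,\qquad \|D(1)\|_{L^\infty}\ge c\,\beta n^2 .$$

In (ii), take $n$ of order $\beta^{-1/2}$. Then $\Delta\to\infty$ as $\beta\to0$, but $D$ does not tend to zero. So the bound on the number of types in Theorem 2.3 cannot be dropped, and $Q$ in Theorem 2.4 cannot be replaced by the largest row sum. Part (ii) also shows that $Q$ is attained up to a factor $\ln n$.

Theorems 2.3–2.5 require more smoothness of the symbols, and more decay of the envelopes, than [3]. Theorem 8.2 gives a phase-space estimate under the hypotheses of [3], for fixed $N$. We do not know whether Theorem 2.3 extends to conical band crossings.

## 3. Conditions and definitions

### 3.1. Linear part

**Condition 3.1 (linear part).** The symbol is a finite sum $L(k)=\sum_b\omega_b(k)\Pi_b(k)$. The $\omega_b$ are real, and the $\Pi_b$ are mutually orthogonal projections whose sum is the identity. On $\mathbb R^d$ they are smooth and satisfy

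$$|\partial^\gamma\Pi_b|\le C_\gamma\quad\text{for all }\gamma,\qquad |\partial^\gamma\omega_b|\le C_\gamma\quad\text{for }|\gamma|\ge2 .$$

Eigenvalues may coincide or cross. Examples include systems of Schrödinger equations and the Klein–Gordon and Dirac equations with positive mass.

### 3.2. Nonlinear part

**Condition 3.2 (nonlinearity).** We have $F(U)=\sum_{m=2}^{m_F}F^{(m)}(U,\dots,U)$, where

$$F^{(m)}(U^1,\dots,U^m)(r)=\int e^{ir\cdot(k^{(1)}+\dots+k^{(m)})}\chi^{(m)}(\vec k)\big[\hat U^1(k^{(1)}),\dots,\hat U^m(k^{(m)})\big]\frac{d\vec k}{(2\pi)^{md}} .$$

The $m$-linear tensors $\chi^{(m)}$ satisfy $|\partial^\gamma\chi^{(m)}|\le C_\gamma\beta^{-|\gamma|}$ for all $\gamma$.

Constant tensors give pointwise polynomials. Complex conjugates are included by doubling the system. The dependence on $\beta$ is allowed for use in Section 8.2.

### 3.3. Rescaling and modal decomposition

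Put $x=\beta r$ and $\xi=k/\beta$, and write $u,u_l$ for $U,U_l$ in these variables. The $L^\infty$ and $\hat L^1$ norms do not change. We keep the letters $h,D,F,\Pi_b$ for the rescaled objects. The dispersion relations become

$$\Omega_b(\xi)=\omega_b(\beta\xi)/\varrho .$$

By (1.2), their derivatives of order at least two are uniformly bounded. So are all derivatives of the rescaled $\Pi_b$ and $\chi^{(m)}$.

A particle now has position $x_l=\beta r_l$, wavevector $\xi_l=k_l/\beta$ and velocity $c_l=\beta v_l/\varrho$. Thus

$$\Delta_{lj}=1+|x_l-x_j|+|c_l-c_j| .$$

Fix $0\le\psi\in C_c^\infty((-1,1)^d)$ with $\sum_{n\in\mathbb Z^d}\psi(\xi-n)=1$. For a *mode* $\alpha=(n,b)$ define

$$u_\alpha=\psi(-i\nabla-n)\Pi_b(-i\nabla)u,\qquad c_\alpha=\nabla\Omega_b(n),$$

$$[u]_\alpha=w*|u_\alpha|,\qquad [u]=\sum\nolimits_\alpha[u]_\alpha .$$

The spaces $X^1$ and $X^\infty$ are defined by the norms

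$$\|u\|_{X^1}=\sum\nolimits_\alpha\|u_\alpha\|_{L^1},\qquad \|u\|_{X^\infty}=\sum\nolimits_\alpha\|u_\alpha\|_{L^\infty}.$$

They are the modulation spaces $M^{1,1}$ and $M^{\infty,1}$. Directly from the definitions,

$$\|u\|_{L^\infty}\le\|u\|_{X^\infty}\le C\|u\|_{\hat L^1}\le C'\|u\|_{X^1}. \tag{3.1}$$

We use without comment that $w*w\le Cw$ and $\langle x+y\rangle\le\sqrt2\langle x\rangle\langle y\rangle$.

## 4. Integrated evolution equation

Let $S(\tau)$ be the linear propagator. By a solution we mean a continuous solution of

$$u(\tau)=S(\tau)h+\int_0^\tau S(\tau-s)F(u(s))\,ds. \tag{4.1}$$

For modes $\alpha=(n,b)$ and $\alpha_i=(n_i,b_i)$, write $\vec\alpha\to\alpha$ if $|n-n_1-\dots-n_m|_\infty\le m$. If all but one of the modes $\alpha,\alpha_1,\dots,\alpha_m$ are given, this relation leaves boundedly many choices for the remaining one.

**Lemma 4.1 (pointwise bounds).** For $|\tau|\le T$,

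$$|(S(\tau)u)_\alpha(x)|\le C[u]_\alpha(x-\tau c_\alpha), \tag{4.2}$$

$$|F^{(m)}(u^1,\dots,u^m)_\alpha|\le C\sum_{\vec\alpha\to\alpha}\prod_{i=1}^m[u^i]_{\alpha_i}. \tag{4.3}$$

**Proof.** Let $\tilde\psi\in C_c^\infty$ equal one on $[-1,1]^d$. The function $(S(\tau)u)_\alpha$ is obtained from $u_\alpha$ by the multiplier $\tilde\psi(\xi-n)e^{-i\tau\Omega_b(\xi)}$. Write

$$\Omega_b(\xi)=\Omega_b(n)+c_\alpha\cdot(\xi-n)+\text{remainder}.$$

All derivatives of the remainder are bounded on the support of the multiplier. Hence the kernel is bounded by $Cw(x-\tau c_\alpha)$, which gives (4.2).

The $\alpha$-component of $F^{(m)}(u^1_{\alpha_1},\dots,u^m_{\alpha_m})$ vanishes unless $\vec\alpha\to\alpha$. It is given by the multilinear symbol

$$\psi\Big(\sum\nolimits_i\xi^{(i)}-n\Big)\,\Pi_b\Big(\sum\nolimits_i\xi^{(i)}\Big)\,\chi^{(m)}\prod\nolimits_i\tilde\psi(\xi^{(i)}-n_i).$$

This symbol has bounded derivatives and is supported in a cube of bounded size. Its kernel is therefore bounded by $C\prod_i w(y_i)$, which gives (4.3). ∎

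These kernels also define $S(\tau)$ and $F$ on $X^\infty$. The group $S(\tau)$ is strongly continuous on $X^1$ and $X^\infty$, since it is continuous on each component and the tails are uniformly small. Taking $\tau=0$ in (4.2) gives $|u_\alpha|\le C[u]_\alpha$. By (4.3),

$$\|F^{(m)}(u^1,\dots,u^m)\|_{X^\infty}\le C\prod_i\|u^i\|_{X^\infty},\qquad \|F^{(m)}(u^1,\dots,u^m)\|_{X^1}\le C\int\prod_i[u^i]\,dx. \tag{4.4}$$

So (4.1) has a unique local solution in either space, and it continues while its norm stays bounded.

**Lemma 4.2 (stability).** Let $X$ be $X^\infty$ or $X^1$, and let $V,E\in C([0,T],X)$ satisfy

$$V(\tau)=S(\tau)h+\int_0^\tau S(\tau-s)\big(F(V)-E\big)\,ds .$$

Suppose that $\|V(\tau)\|_{X^\infty}\le C_1$ in the first case, and $\sup_x[V(\tau)]\le C_1$ in the second. Put

$$\varepsilon=\sup_{0\le\tau\le T}\Big\|\int_0^\tau S(\tau-s)E(s)\,ds\Big\|_X .$$

If $\varepsilon$ is small enough in terms of $C_1$, the solution $u$ of (4.1) exists on $[0,T]$ and $\|u-V\|_X\le C(C_1)\varepsilon$.

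**Proof.** Put $D=u-V$. Every term of $F(V+D)-F(V)$ contains a factor $D$. Also $\sup_x[D]\le C\|D\|_X$ and $\int[D]\,dx=C\|D\|_{X^1}$. Thus, while $\|D\|_X\le1$, (4.4) gives

$$\|D(\tau)\|_X\le\varepsilon+C\int_0^\tau\|D(s)\|_X\,ds .$$

Gronwall's inequality and continuation finish the proof. ∎

## 5. Evolution of a single particle

The bounds in this section must be common to all particles of one type, since we will sum over those particles.

**Lemma 5.1 (common majorants).** For each type there are numbers $\mu_\alpha,a_\alpha\ge0$ such that every particle $l$ of that type satisfies

$$[h_l]_\alpha\le\mu_\alpha w(x-x_l),\qquad \|u_{l,\alpha}(\tau)\|_{L^\infty}\le a_\alpha\quad(0\le\tau\le T),$$

$$\sum\nolimits_\alpha\mu_\alpha\langle c_\alpha-c_l\rangle+\sum\nolimits_\alpha a_\alpha\le C .$$

**Proof.** The $\zeta$-term of (2.1) contributes only to modes with $b=b_\zeta$. The kernel bound shows that its contribution is at most $Cw(x-x_l)$.

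If some coordinate of $n-\zeta\xi_l$ has modulus at least 2, choose the largest one, say the $i$-th. Divide the symbol $\psi(\xi-n)\Pi_b(\xi)$ by $(\xi-\zeta\xi_l)_i^{d+2}$, and compensate by differentiating $\Phi_\zeta$. This shows that we may take

$$\mu_\alpha=C\sum_{\zeta\in Z:\ b_\zeta=b}\langle n-\zeta\xi_l\rangle^{-d-2}.$$

For $b=b_\zeta$ we have $|c_\alpha-c_l|\le C|n-\zeta\xi_l|$, because $\nabla^2\Omega_b$ is bounded. This proves the bound on the first sum.

To construct $a_\alpha$, use the weight

$$q(n)=1+\min_{\nu\in\mathbb Z}\big(|\nu|+|n-\nu\xi_l|\big),$$

which depends only on the type. If $\vec\alpha\to\alpha$, the triangle inequality gives $q(n)\le C\max_iq(n_i)$. The same holds for the truncations $q_A=\min(q,A)$, $A\ge1$.

Put $y_\alpha(\tau)=\|u_{l,\alpha}(\tau)\|_{L^\infty}$. By Condition 2.2 and (3.1), $\sum_\alpha y_\alpha\le C$. By Lemma 4.1,

$$y_\alpha(\tau)\le Cy_\alpha(0)+C\sum_m\int_0^\tau\sum_{\vec\alpha\to\alpha}\prod_iy_{\alpha_i}(s)\,ds .$$

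Let $Y(\tau)=\sup_\alpha q_A(n)^{d+2}y_\alpha(\tau)$, which is finite. In each product, move the weight to a factor with the largest $q_A(n_i)$ and sum over the other factors. We obtain

$$Y(\tau)\le CY(0)+C\int_0^\tau Y(s)\,ds .$$

The formula for $\mu_\alpha$ gives $Y(0)\le C$. Apply Gronwall's inequality and let $A\to\infty$. It follows that we may take $a_\alpha=Cq(n)^{-d-2}$. Finally,

$$\sum_nq(n)^{-d-2}\le\sum_\nu\sum_n\big(1+|\nu|+|n-\nu\xi_l|\big)^{-d-2}\le C\sum_\nu(1+|\nu|)^{-2}\le C.\qquad∎$$

Put $f_{l,\alpha}=[u_l]_\alpha$ and $f_l=[u_l]$. A *chain* of length $p\ge0$ is a sequence of modes $\pi=(\alpha_0,\dots,\alpha_p)$. Define

$$\Sigma_p(\tau)=\Big\{t\in[0,\infty)^p:\ \sum\nolimits_i t_i\le\tau\Big\},\qquad \eta_\pi(\tau,t)=\tau c_{\alpha_0}+\sum_{i=1}^pt_i(c_{\alpha_i}-c_{\alpha_0}).$$

Thus $\eta_\pi$ is the displacement along a broken line that spends time $t_i$ in the mode $\alpha_i$ for $i\ge1$, and the remaining time in $\alpha_0$. The volume of $\Sigma_p(\tau)$ is $\tau^p/p!$. An integral over $\Sigma_0(\tau)$ means evaluation.

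**Lemma 5.2 (expansion over broken lines).** For each type there are weights $W_\pi\ge0$ such that every particle $l$ of that type satisfies

$$f_{l,\alpha}(\tau,x)\le\sum_{\pi:\ \alpha_p=\alpha}W_\pi\int_{\Sigma_p(\tau)}w\big(x-x_l-\eta_\pi(\tau,t)\big)\,dt, \tag{5.1}$$

$$\sum_\pi W_\pi\,\langle c_{\alpha_0}-c_l\rangle\,\frac{(p+1)T^p}{p!}\le C. \tag{5.2}$$

**Proof.** In (4.3), bound every factor except the first by $Ca_{\alpha_i}$. This gives

$$|F(u_l)_\alpha|\le\sum_{\alpha'}\Gamma_{\alpha\alpha'}f_{l,\alpha'},\qquad \Gamma_{\alpha\alpha'}=C\sum_m\ \sum_{(\alpha',\alpha_2,\dots,\alpha_m)\to\alpha}a_{\alpha_2}\cdots a_{\alpha_m}. \tag{5.3}$$

By Lemma 5.1, $\sum_\alpha\Gamma_{\alpha\alpha'}\le G$ for all $\alpha'$, with a constant $G$.

Insert (5.3) and (4.2) into (4.1), convolve with $w$, and use $w*f_{l,\alpha}\le Cf_{l,\alpha}$. After enlarging $\mu$, $\Gamma$ and $G$ by a constant factor, we get

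$$f_{l,\alpha}(\tau,x)\le\mu_\alpha w(x-x_l-\tau c_\alpha)+\int_0^\tau\sum_{\alpha'}\Gamma_{\alpha\alpha'}f_{l,\alpha'}\big(s,x-(\tau-s)c_\alpha\big)\,ds .$$

Iterate this inequality. The remainder after $p$ steps is at most $C(GT)^p/p!$, so it tends to zero. We obtain (5.1) with

$$W_\pi=\mu_{\alpha_0}\prod_{i=1}^p\Gamma_{\alpha_i\alpha_{i-1}} .$$

The chains of length $p$ satisfy $\sum W_\pi\langle c_{\alpha_0}-c_l\rangle\le CG^p$, which gives (5.2). ∎

Integrating (5.1) in $x$ bounds $\|u_l(\tau)\|_{X^1}$. By continuation and uniqueness, $u_l\in C([0,T],X^1)$.

**Lemma 5.3 (integration along rays).** Let $\mathcal D\subset\mathbb R^p$, $p\ge1$, be a compact convex set containing $0$, and let $g\ge0$ be Borel measurable. Then

$$\int_{\mathcal D}g\le p\,|\mathcal D|\,\sup_{t\in\mathcal D}\int_0^1g(\sigma t)\,d\sigma. \tag{5.4}$$

Moreover, for all $z,e\in\mathbb R^d$,

$$\int_0^1w(z+\sigma e)\,d\sigma\le\frac{C}{1+|z|+|e|}. \tag{5.5}$$

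**Proof.** Let $\rho(\vartheta)$ be the radial function of $\mathcal D$. In polar coordinates,

$$\int_{\mathcal D}g=\int_{S^{p-1}}\rho(\vartheta)^p\int_0^1g\big(\sigma\rho(\vartheta)\vartheta\big)\sigma^{p-1}\,d\sigma\,d\vartheta .$$

Since $\sigma^{p-1}\le1$ and $\int\rho^p\,d\vartheta=p|\mathcal D|$, we get (5.4).

The integral in (5.5) is at most $C/\langle e\rangle$, because $w$ is bounded and is uniformly integrable along lines. If $|z|\ge2|e|$, it is also at most $Cw(z)$. ∎

**Proof of Theorem 2.5.** In (5.1) put $z=x-x_l-\tau c_{\alpha_0}$. The argument of $w$ is $z$ plus a linear function of $t$. By Lemma 5.3, the integral over $\Sigma_p(\tau)$ is at most $C(p+1)T^p\langle z\rangle^{-1}/p!$. Also

$$\langle z\rangle^{-1}\le C\langle c_{\alpha_0}-c_l\rangle\,\langle x-x_l-\tau c_l\rangle^{-1}.$$

Summing with (5.2) gives

$$f_l(\tau,x)\le C\langle x-x_l-\tau c_l\rangle^{-1}. \tag{5.6}$$

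Since $|u_l|\le Cf_l$, the theorem follows. ∎

## 6. Superposition principle

### 6.1. Interaction of two broken lines

**Lemma 6.1 (dilation and translation of times).** Let $\pi,\pi'$ be chains of lengths $p,p'$ with first modes $\alpha_0,\alpha_0'$. Let $c\in\mathbb R^d$, and let $g\ge0$ be Borel measurable on $\mathbb R^d\times\mathbb R^d$. Then

$$\int_0^T\!\!\int_{\Sigma_p(\tau)}\!\int_{\Sigma_{p'}(\tau)}g\big(\tau c-\eta_\pi(\tau,t),\ \tau c-\eta_{\pi'}(\tau,t')\big)\,dt'\,dt\,d\tau\le\frac{T^{p+p'+1}}{p!\,p'!}\min(I_1,I_2),$$

where

$$I_1=\sup_{e,e'}\int_0^1g(\sigma e,\sigma e')\,d\sigma,$$

$$I_2=\sup_{y,y'}\int_0^1g\big(y+\sigma T(c-c_{\alpha_0}),\ y'+\sigma T(c-c_{\alpha_0'})\big)\,d\sigma .$$

**Proof.** The domain of $(\tau,t,t')$ is convex and contains $0$. Its dimension is $p+p'+1$ and its volume is

$$\frac{T^{p+p'+1}}{(p+p'+1)\,p!\,p'!}.$$

Both arguments of $g$ are linear in $(\tau,t,t')$. So (5.4) gives the bound with $I_1$.

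For the other bound, fix $t\in\Sigma_p(T)$ and $t'\in\Sigma_{p'}(T)$, and integrate first in $\tau$, over a subinterval of $[0,T]$. The arguments of $g$ move with velocities $c-c_{\alpha_0}$ and $c-c_{\alpha_0'}$. Hence the inner integral is at most $TI_2$. ∎

For both superposition theorems we put

$$V=\sum\nolimits_lu_l,\qquad E=F(V)-\sum\nolimits_lF(u_l).$$

Then $E$ is the sum of the terms $F^{(m)}(u_{l_1},\dots,u_{l_m})$ in which the $l_i$ are not all equal. In each such term, $l_i\ne l_1$ for some $i$. The relation $\vec\alpha\to\alpha$ is invariant under permutations of $\vec\alpha$, so (4.3) gives

$$|E_\alpha|\le C\sum_m\sum_{\vec\alpha\to\alpha}\Big(\sum_{l\ne j}f_{l,\alpha_1}f_{j,\alpha_2}\Big)\prod_{i=3}^m\Big(\sum_lf_{l,\alpha_i}\Big). \tag{6.1}$$

For any two particles $l,j$ and any modes $\alpha_0,\alpha_0'$ we will also use

$$\frac1{\langle c_{\alpha_0}-c_{\alpha_0'}\rangle}\le\frac{2\langle c_{\alpha_0}-c_l\rangle\langle c_{\alpha_0'}-c_j\rangle}{\langle c_l-c_j\rangle}. \tag{6.2}$$

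### 6.2. Arbitrary wavevectors

**Proof of Theorem 2.4.** We first show that

$$\int_0^T\!\!\int f_lf_j\,dx\,d\tau\le\frac C{\Delta_{lj}}. \tag{6.3}$$

Insert (5.1) for both factors and integrate in $x$. For each pair of chains we obtain the integral of Lemma 6.1 with $c=0$ and

$$g(y,y')=Cw(x_l-x_j-y+y').$$

By (5.5), $I_1\le C\langle x_l-x_j\rangle^{-1}$ and $I_2\le C\langle c_{\alpha_0}-c_{\alpha_0'}\rangle^{-1}$. With (6.2) this gives

$$\min(I_1,I_2)\le C\,\langle c_{\alpha_0}-c_l\rangle\langle c_{\alpha_0'}-c_j\rangle/\Delta_{lj}.$$

Summing over the chains with (5.2) proves (6.3).

By (5.6) and (2.2), $[V]\le\sum_lf_l\le CK$. Thus (6.1) and (6.3) give

$$\int_0^T\|E(\tau)\|_{X^1}\,d\tau\le C(K)\,Q .$$

Lemma 4.2 with $X=X^1$, together with (3.1), completes the proof. ∎

### 6.3. Arbitrarily many particles

**Lemma 6.2 (separated sets).** Let the points $x_l$ be at mutual distances at least $\ell\ge1$, and put $\mathcal N(x)=\sum_lw(x-x_l)$. Then

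$$\mathcal N\le C,\qquad \sum_{l:\ |x-x_l|\ge\ell/4}w(x-x_l)\le C\ell^{-d-1},\qquad \int_0^1\mathcal N(z+\sigma e)\,d\sigma\le C\Big(\frac1\ell+\frac1{\langle e\rangle}\Big).$$

**Proof.** A ball of radius $2^i\ell$, $i\ge0$, contains at most $C2^{id}$ of the points. Summing over dyadic shells gives the first two bounds.

Consider a segment of length at most $\ell$. Boundedly many points lie within distance $\ell$ of it, and each contributes at most $C$ to the arclength integral of $\mathcal N$. The other points contribute at most $C\ell^{-d}$ in total. A segment of length $|e|$ consists of at most $1+|e|/\ell$ such pieces. Dividing by $|e|$, and using $\mathcal N\le C$ when $|e|\le1$, gives the third bound. ∎

**Proof of Theorem 2.3.** Constants may now depend on $M$. Assume $\Delta\ge4$ and put $\ell=\Delta/2$. Particles of one type have the same velocity, so their positions are $\ell$-separated.

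*Step 1: the sum of the single-particle solutions.* Put

$$A_\alpha=\sup_{\tau,x}\sum\nolimits_lf_{l,\alpha}(\tau,x).$$

Sum (5.1) over the particles of each type and use $\mathcal N\le C$. By (5.2),

$$\sum\nolimits_\alpha A_\alpha\le C. \tag{6.4}$$

Hence $\sum u_l$ converges absolutely and $\|V(\tau)\|_{X^\infty}\le C$.

By the equation, (5.3) and (6.4), $\sum_l|\partial_\tau u_{l,\alpha}|$ is bounded for each fixed $\alpha$. Dominated convergence in $\alpha$ then gives

$$\sum_\alpha\Big\|\sum_l|u_{l,\alpha}(\tau')-u_{l,\alpha}(\tau)|\Big\|_{L^\infty}\to0\qquad\text{as }\tau'\to\tau .$$

Together with (4.3), this shows that $V,E\in C([0,T],X^\infty)$. The kernel bounds and (6.4) justify expanding $F(V)$ and summing the equations for the $u_l$. Therefore $V$ satisfies the equation in Lemma 4.2, and (6.1) holds.

*Step 2: interactions along an arbitrary line.* Define

$$\Lambda_{\alpha\alpha'}=\sup_{z,c\in\mathbb R^d}\int_0^T\sum_{l\ne j}f_{l,\alpha}(\tau,z+\tau c)\,f_{j,\alpha'}(\tau,z+\tau c)\,d\tau .$$

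We claim that

$$\sum\nolimits_{\alpha,\alpha'}\Lambda_{\alpha\alpha'}\le C/\Delta. \tag{6.5}$$

It suffices to let $l$ run over one type $\mathfrak t$ and $j$ over one type $\mathfrak t'$, possibly the same. Denote their velocities by $c_{\mathfrak t}$ and $c_{\mathfrak t'}$. Insert (5.1). For each pair of chains we obtain the integral of Lemma 6.1 with

$$g(y,y')=\sum_{l\in\mathfrak t,\ j\in\mathfrak t',\ l\ne j}w(z+y-x_l)\,w(z+y'-x_j).$$

Let $\mathcal N_{\mathfrak t}$ and $\mathcal N_{\mathfrak t'}$ be the functions of Lemma 6.2 for the two types. Then $g(y,y')\le\mathcal N_{\mathfrak t}(z+y)\mathcal N_{\mathfrak t'}(z+y')$. For any $e,e'$, one of $|e|,|e'|$ is at least $|e-e'|/2$. Apply the line estimate of Lemma 6.2 to that factor, and bound the other by $C$. This gives

$$\int_0^1g(y+\sigma e,\ y'+\sigma e')\,d\sigma\le C\Big(\frac1\Delta+\frac1{\langle e-e'\rangle}\Big). \tag{6.6}$$

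Suppose first that $|c_{\mathfrak t}-c_{\mathfrak t'}|\ge\Delta/4$. In $I_2$ we have $e-e'=T(c_{\alpha_0'}-c_{\alpha_0})$, whatever $c$ is. By (6.6) and (6.2),

$$I_2\le C\,\langle c_{\alpha_0}-c_{\mathfrak t}\rangle\langle c_{\alpha_0'}-c_{\mathfrak t'}\rangle/\Delta .$$

Suppose next that $|c_{\mathfrak t}-c_{\mathfrak t'}|<\Delta/4$. Then every pair in the sum satisfies

$$|x_l-x_j|\ge\Delta-1-\Delta/4\ge\ell .$$

We show that $I_1\le C/\Delta$. If $|e-e'|>\ell/2$, the required bound follows from (6.6). If $|e-e'|\le\ell/2$, then for every pair and every $\sigma\in[0,1]$,

$$|z+\sigma e-x_l|+|z+\sigma e'-x_j|\ge\ell/2 .$$

So one of these two distances is at least $\ell/4$. The first two bounds of Lemma 6.2 then give $g(\sigma e,\sigma e')\le C\ell^{-d-1}$.

In both cases the bound is independent of $z$ and $c$. Summing over the chains with (5.2) proves (6.5).

*Step 3: conclusion.* By (4.2), (6.1), (6.4) and (6.5),

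$$\begin{aligned}
\Big\|\int_0^\tau S(\tau-s)E(s)\,ds\Big\|_{X^\infty}
&\le C\sum_\alpha\sup_z\int_0^T|E_\alpha(s,z+sc_\alpha)|\,ds\\
&\le C\sum_m\sum_{\alpha_1,\dots,\alpha_m}\Lambda_{\alpha_1\alpha_2}A_{\alpha_3}\cdots A_{\alpha_m}\le\frac C\Delta .
\end{aligned}$$

For $\Delta_0$ large enough, Lemma 4.2 with $X=X^\infty$ proves the theorem. ∎

## 7. Sharpness of the estimates

We prove Theorem 2.6 in the rescaled variables, with $\lambda=\beta/\varrho$. Subscripts $1,2,3$ on $u$ and $D$ now denote vector components, and $e_1,e_2$ are coordinate vectors. Both systems below are triangular, so Condition 2.2 holds and the full solutions exist on $[0,1]$.

### 7.1. A row of radiating particles

Take $L(k)=\operatorname{diag}(0,k\cdot e_1,0)$ and the system

$$\partial_\tau u_1=0,\qquad (\partial_\tau+\lambda e_1\cdot\nabla)u_2=u_1^2,\qquad \partial_\tau u_3=u_1u_2 .$$

Let $\Phi\ge0$ be smooth and supported in the open unit ball, with $\Phi(0)=1$. Put $I=\int\Phi(te_1)^2\,dt$ and $\ell=\Delta-1$. Take the particles

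$$h_l=(\Phi(x+l\ell e_1),0,0),\qquad l=0,1,2,\dots$$

Their supports are disjoint. Hence $u_2=\sum_l\varphi_l$, where

$$\varphi_l(\tau,x)=\int_0^\tau\Phi(x+l\ell e_1-\lambda se_1)^2\,ds .$$

At the origin only $h_0$ is nonzero, so

$$D_3(1,0)=\int_0^1\sum_{l\ge1}\varphi_l(\tau,0)\,d\tau .$$

If $l\ge1$ and $l\ell+1\le\lambda\tau$, then $\varphi_l(\tau,0)=I/\lambda$. Since $2\le\ell\le\lambda/8$, at least $\lambda/(4\ell)$ indices satisfy this for every $\tau\ge1/2$. Thus $D_3(1,0)\ge I/(8\ell)$, which proves (i). ∎

This system also shows that the exponent in Theorem 2.5 is sharp, since $\varphi_0(1,\lambda e_1/2)=I/\lambda$. It shows too that both terms in (1.3) give the right order for a single pair:

- The particles $h_0,h_1$ with $\ell=\lambda/8$ give $D_3(1,0)\ge I/(2\lambda)$.
- The particles $(\Phi,0,0)$ and $(0,\Phi,0)$ give $D_3(1,0)=\int_0^1\Phi(-\lambda se_1)\,ds\ge c/\lambda$.

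### 7.2. Focusing of collision products

Let $d=2$ and $\varrho=\beta^2$, so that $\lambda=1/\beta$. Take $L(k)=\frac12|k|^2\,\mathrm{Id}$ on $\mathbb C^3$ and $F(u)=(0,0,u_1u_2)$. Then $S(t)=e^{it\nabla^2/2}$. Put

$$G_t(x)=S(t)e^{-|x|^2/2}=(1+it)^{-1}e^{-|x|^2/(2(1+it))}.$$

Fix a large number $A$, and let $a,a'$ run over $\{A(1+i/n):0\le i<n\}$. With $t=1-\tau$, consider the free solutions

$$e^{i\lambda a\,x\cdot e_1+i\lambda^2a^2t/2}\,G_{-t}\Big(x+\lambda at\,e_1+\frac\lambda a\,e_2\Big),\qquad
e^{i\lambda a'x\cdot e_2+i\lambda^2a'^2t/2}\,G_{-t}\Big(x+\frac\lambda{a'}\,e_1+\lambda a't\,e_2\Big).$$

Place the first family in the component $u_1$ and the second in $u_2$. Each of these $2n$ functions solves the nonlinear system. Its initial value is a particle whose envelope is a unimodular multiple of $G_{-1}$.

Within a family, the velocities are $A\lambda/n$-separated. Velocities from different families differ by at least $A\lambda$. Hence every row sum of $1/\Delta_{lj}$ is at most $Cn\ln n/\lambda$.

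Each family moves along parallel lines that are $\lambda/(4An)$-separated. So the first condition in (2.2) holds with $K\le C(1+n\ln n/\lambda)\le C$.

The pair $(a,a')$ collides at $t_0=1/(aa')$. Its product has wavevector $\xi=\lambda(a,a')$ and carries the factor $e^{i|\xi|^2t/2}$. The identity

$$S(t)[e^{i\xi\cdot x}g](0)=e^{-i|\xi|^2t/2}\,S(t)[g(\cdot-t\xi)](0)$$

cancels this factor. Duhamel's formula therefore gives

$$D_3(1,0)=\sum_{a,a'}\int_0^1H\big(t,\lambda(t-t_0)(a,a')\big)\,dt,$$

where

$$H(t,y)=S(t)\big[G_{-t}(\cdot-y_1e_1)\,G_{-t}(\cdot-y_2e_2)\big](0).$$

The function $H$ is continuous, and $H(0,y)=e^{-|y|^2/2}$. Completing the square shows that $|H(t,y)|\le Ce^{-|y|^2/8}$ for $0\le t\le1$.

Substitute $\sigma=\lambda A(t-t_0)$. The term with indices $a,a'$ becomes

$$\frac1{\lambda A}\int_{-\lambda At_0}^{\lambda A(1-t_0)}H\Big(t_0+\frac\sigma{\lambda A},\ \frac{\sigma}{A}(a,a')\Big)\,d\sigma .$$

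Here $(a,a')/A\in[1,2]^2$ and $(2A)^{-2}\le t_0\le A^{-2}$. Choose first $A$ and then $\lambda$ large. By uniform continuity and the Gaussian bound, the real part of the last integral is at least $\frac12\int e^{-4\sigma^2}d\sigma$ for all $a,a'$. Hence $\operatorname{Re}D_3(1,0)\ge cn^2/\lambda$, which proves (ii). ∎

## 8. Generalizations

### 8.1. Strong dispersion

Condition (1.2) can be removed from Theorem 2.3 at the price of a smaller distance. We do not claim that the resulting rate is optimal.

**Theorem 8.1.** If $\beta^2>\varrho$, Theorem 2.3 holds with

$$\Delta_{lj}=1+\varrho^{1/2}|r_l-r_j|+\beta^{-1}|v_l-v_j| .$$

**Proof.** Rescale by $x=\varrho^{1/2}r$ and put $\theta=\varrho^{1/2}/\beta<1$. The symbol bounds of Section 3.3 still hold, so Section 4 is unchanged. The envelopes become $\Phi_\zeta((x-x_l)/\theta)$, and

$$\Delta_{lj}=1+|x_l-x_j|+\theta|c_l-c_j| .$$

Since $w*w(\cdot/\theta)\le C\theta^dw$, the proof of Lemma 5.1 gives

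$$\mu_\alpha=C\theta^d\sum_{\zeta:\ b_\zeta=b}\langle\theta(n-\zeta\xi_l)\rangle^{-d-2}.$$

With the weight $q(n)=1+\min_\nu(|\nu|+\theta|n-\nu\xi_l|)$ we have $Y(0)\le C\theta^d$. Hence $a_\alpha=C\theta^dq(n)^{-d-2}$, and again $\sum a_\alpha\le C$. Thus Lemmas 5.1 and 5.2 hold with $\langle\theta(c_\alpha-c_l)\rangle$ in place of $\langle c_\alpha-c_l\rangle$.

In Step 2 of Section 6.3, distinguish the two cases by whether $\theta|c_{\mathfrak t}-c_{\mathfrak t'}|\ge\Delta/4$. In the first case use $\langle e\rangle^{-1}\le\langle\theta e\rangle^{-1}$, and apply (6.2) with all velocities multiplied by $\theta$. The rest of the proof is unchanged. ∎

### 8.2. Band crossings and slowly decaying envelopes

We now return to the setting of [3], where band crossings are allowed. There $N$ is fixed and the spectrum is universally resonance invariant. Up to an error $O(\beta^s)$ in $\hat L^1$, each $h_l$ is a sum of two polarized components $h_{l,\pm}$. Their Fourier transforms are bounded in $L^1$, are supported within $\beta^{1-\epsilon}/2$ of $\pm k_l$, and satisfy

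$$\big\|\nabla_k\big(e^{ik\cdot r_l}\hat h_{l,\pm}\big)\big\|_{L^1}\le C\beta^{-1-\epsilon}.$$

Constants in this subsection may depend on $N$, the spectrum, $\epsilon$ and $s$, but not on the positions.

**Theorem 8.2.** Assume the hypotheses of [3, Theorem 2.14], except that the group velocities need not be different. Put

$$\tilde\Delta_{lj}=2+\beta^{1+\epsilon}\big(|r_l-r_j|+|v_l-v_j|/\varrho\big).$$

Then, for small $\beta$ and on the time interval $[0,\tau_*]$ of that theorem,

$$\|D\|_{\hat L^1}\le C\sum_{l\ne j}\frac{\ln\tilde\Delta_{lj}}{\tilde\Delta_{lj}}+C(\varrho+\beta^s). \tag{8.1}$$

If the $h_l$ have the form (2.1) with envelopes in a bounded subset of the Schwartz space, then

$$\|D\|_{\hat L^1}\le C\sum_{l\ne j}\frac1{\Delta_{lj}}+C\varrho. \tag{8.2}$$

For different velocities, (8.1) recovers the theorem of Babin and Figotin in the form proved in [3, Theorem 7.3], which includes the term $\beta^s$. The argument for (8.1) follows their integration by parts, while (8.2) rests on Theorem 2.4.

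**Proof.** Discard the $O(\beta^s)$ errors in the data. This changes the solutions by $O(\beta^s)$.

The averaged system of [3, Section 6.1] has one block for each pair $(l,\pm)$. Its linear part on that block is the corresponding scalar dispersion relation. Its nonlinearity consists of the resonant monomials, projected onto the band and cut off smoothly at distance $\beta^{1-\epsilon}$ from $\pm k_l$. Let $V$ be its solution with data $h$, and let $V_l$ be its solution with data $h_l$ alone. These solutions are bounded in $\hat L^1$.

We use two results of [3].

(a) The solutions $U$ and $U_l$ differ by $O(\varrho+\beta^s)$ in $\hat L^1$ from the sums of the blocks of $V$ and $V_l$, respectively [3, Theorem 6.13].

(b) Every monomial in the equation for a block $(j,\pm)$ contains a factor with index $j$, so $V_l$ occupies only the blocks $(l,\pm)$. Moreover,

$$\big\|\nabla_k\big(e^{ik\cdot r_l(\tau)}\hat V_l\big)\big\|_{L^1}\le C\beta^{-1-\epsilon}$$

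[3, Theorem 6.12 and its proof, Proposition 4.2].

By (a), it suffices to estimate $V-\sum V_l$. All blocks are supported near the wavevectors $\pm k_l$, where the symbols are smooth. Multiplying the dispersion relations and the tensors by fixed cutoffs equal to one near these points does not change the solutions. The resulting system satisfies Conditions 3.1 and 3.2.

For Schwartz envelopes we may take $s=2$, and then $\beta^s\le C_0\varrho$. The cut-off data are particles in the sense of Definition 2.1. Theorem 2.4 with $K=N$ gives (8.2) when $Q\le\delta$. When $Q>\delta$, (8.2) follows from the boundedness of the solutions.

For (8.1), consider a monomial containing $\hat V_l(k^{(1)})$ and $\hat V_j(k^{(2)})$ with $l\ne j$. Extract the factor

$$e^{-ik^{(1)}\cdot r_l(\tau)-ik^{(2)}\cdot r_j(\tau)}.$$

Integrate by parts with $\nabla_{k^{(1)}}-\nabla_{k^{(2)}}$, which leaves the output wavevector fixed. By (b) and Condition 3.2, the $\hat L^1$ norm of the monomial is at most

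$$C\min\Big(1,\ \frac1{\beta^{1+\epsilon}|r_l(\tau)-r_j(\tau)|}\Big).$$

The integral of this function over $[0,\tau_*]$ is at most $C\ln\tilde\Delta_{lj}/\tilde\Delta_{lj}$. Gronwall's inequality in $\hat L^1$ now gives (8.1). ∎
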